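\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\F{{\cal F}}
\def\OO{{\cal O}}
\def\Pp{{\cal P}}
\def\g{\mathfrak{g}}
\def\z{\mathfrak{z}}
\def\res{{\rm res}}
\begin{document}

\begin{center}
{\LARGE\bf The center problem for quadratic vector fields in arbitrary dimension}
\footnote{Math. classification: 34C05, 34A05, 37F75, 32S65}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study quadratic vector fields in $\C^m$ at an equilibrium with eigenvalues
$\lambda,-\lambda,0,\ldots,0$. For $m=2$ the centers were determined by Dulac in 1908.
For $m=3$, the zero-Hopf case, they have been known only in special families.
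We prove, for every $m$, that the equilibrium is a center if and only if there are $m-1$
independent first integrals of the form $R+\sum a_j\log D_j$ which satisfy a residue condition.
If the nearby equilibria of a center do not lie in a hyperplane, these integrals can be taken rational.
It follows that the center variety is computable in every dimension.
The proof uses deformations of lines in the graph of the foliation, and no focal values are calculated.
\end{abstract}

\section{Introduction}

The center problem asks which polynomial vector fields have an equilibrium surrounded by closed
orbits. In the plane it is solved for quadratic vector fields and largely open in higher degree,
see \cite{GM}. In $\R^3$ a neighborhood of an equilibrium with eigenvalues $\pm i,0$ may be filled
by a curve of equilibria and closed orbits around it. Llibre, Pantazi and Walcher \cite{LPW}
considered this situation as the three-dimensional version of the quadratic center problem.
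Garc\'ia and Valls \cite{GV} showed that it occurs exactly when there are two independent analytic
first integrals. A quadratic field with this linear part has $18$ coefficients. As far as we know,
center conditions have been found only for subfamilies, by computing the first obstructions and
integrating each resulting case, see \cite{LPW,HHR,GV,Ga}. Here we treat all quadratic fields, in
all dimensions.

Let $X$ be a polynomial vector field in $\C^m$, $m\geq 2$, and let $o$ be a zero of $X$ such that
\begin{equation}\label{type}
DX(o)\ \hbox{ is diagonalizable with eigenvalues }\ \lambda,-\lambda,0,\ldots,0,\qquad \lambda\neq0 .
\end{equation}
We call $o$ a {\it center} if there are holomorphic coordinates $x,y,z=(z_1,\ldots,z_{m-2})$
vanishing at $o$ in which
\begin{equation}\label{center}
X=u\cdot(x\partial_x-y\partial_y),\qquad u(o)\neq 0 .
\end{equation}
This is equivalent to the existence of $m-1$ functionally independent holomorphic first integrals
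at $o$, see \cite{Zu1,Zh}. The equilibria near a center form the manifold $C=\{x=y=0\}$, and all of
them are centers. The classical result is the following.

\medskip\noindent
{\bf Theorem.} (Dulac \cite{Du}, see also \cite{CL})
{\it A quadratic vector field in $\C^2$ with a center has a non-constant first integral
$R+\sum a_j\log D_j$, where $R$ is a rational function, the $D_j$ are polynomials and $a_j\in\C$.}
\medskip

In higher dimension the coefficients $a_j$ have to be allowed to vary from one orbit to another.
By an {\it elementary first integral} of $X$ we mean an expression
\begin{equation}\label{elem}
H=R+\sum_j a_j\log D_j,\qquad X(a_j)=0,\quad X(D_j)=\Lambda_jD_j,\quad X(R)+\sum_j a_j\Lambda_j=0,
\end{equation}
where $R$ and the $a_j$ are rational functions, and $D_j\neq0$ and $\Lambda_j$ are polynomials.
The sum is finite and may be empty. The {\it residue} of $H$ at $o$ is the rational function
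$$
\res_oH:=\sum_j\Lambda_j(o)\,a_j .
$$

\begin{theo}\label{quad}
Let $X$ be a vector field of degree at most two in $\C^m$, and let $o$ be a zero of $X$ satisfying
(\ref{type}).
\begin{enumerate}
\item The point $o$ is a center if and only if $X$ has $m-1$ functionally independent elementary
first integrals whose residues at $o$ are zero.
\item If $o$ is a center and $C$ is not contained in an affine hyperplane, then $X$ has $m-1$
functionally independent rational first integrals.
\end{enumerate}
\end{theo}

The centers among the fields $x\partial_x-y\partial_y+(\hbox{quadratic terms})$ form an algebraic
set, the center variety. It is the zero set of infinitely many computable polynomials. Hilbert's
basis theorem does not tell us how many of them are needed, but Theorem \ref{quad} supplies a
stopping rule.

\begin{coro}\label{algo}
There is an algorithm which, given $m$, computes equations of the center variety of quadratic
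vector fields in $\C^m$, and a bound for the number of terms and the degrees in the first integrals
of Theorem \ref{quad}.1.
\end{coro}

We do not list the irreducible components of this variety, and we do not estimate the running time.
In \S\ref{main} we state Theorem \ref{general} for foliations of any degree in $\PP^m$. Besides
Theorem \ref{quad} it gives the following: a {\it cubic} vector field with a center whose manifold
$C$ is not contained in a hyperplane has $m-1$ independent elementary first integrals.

A typical example is $X=yz\partial_x+xz\partial_y+(1-xy)\partial_z$ at $o=(1,1,0)$, with first integrals
$$
x^2-y^2,\qquad x^2+y^2+2z^2-4\log(x+y).
$$
Here $C$ is a plane hyperbola and the general orbit is transcendental, so the hypothesis of
Theorem \ref{quad}.2 is needed. The field $x(z-y)\partial_x+y(x-1)\partial_y$ has a center at
$(1,1,1)$, and its first integrals $z$ and $x+y-\log x-z\log y$ show a non-constant coefficient.
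Finally, $x\partial_x-y\partial_y+xy\partial_z$ has the first integrals $xy$ and $z-xy\log x$. The
second has residue $-xy$ at the origin, which is not a center.

The idea of the proof is that a line passing near a center is carried by holonomy onto a second
line. The correspondence between the two lines need not be algebraic, but its failure to be
algebraic is measured by commuting global symmetries of the foliation. We borrow the graph of a
foliation along the diagonal from Bogomolov--McQuillan \cite{BM} and Bost \cite{Bo}, and the use of
abstract derivations from Ax \cite{Ax}. Rational curves are used to globalize local equivalences,
in a different setting, by Hwang and Mok \cite{HM}.

The paper is organized as follows. In \S\ref{lines} we construct the pairs of lines and collect the
facts we need on first integrals. In \S\ref{main} we prove Theorem \ref{general} and deduce the
statements above.

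\section{Deformation of lines in the graph of a foliation}\label{lines}

Let $\F$ be a foliation by curves of degree $d$ in $\PP^m$. Its tangent sheaf is $T_\F=\OO(1-d)$,
and its singular set has codimension at least two. A polynomial vector field of degree $n$ defines
such a foliation with $d\leq n$. A center of $\F$ is a point where a local generator of $T_\F$ has
the form (\ref{center}); a center of the vector field is a center of $\F$.

Let $U$ be the regular set of $\F$ and $N=T_U/T_\F$. A {\it chart} is a local submersion
$h=(h_1,\ldots,h_{m-1})$ which is constant along $\F$. A section of $N$ is {\it basic} if in every
chart it has the form $\sum b_i(h)\partial/\partial h_i$. Basic sections act as derivations on local
first integrals. We denote by $\g$ the Lie algebra of basic algebraic sections of $N$ over $U$, and
by $\z$ its center. Since $N$ extends to a reflexive sheaf on $\PP^m$, the space $H^0(U,N)$ is finite
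dimensional, and so is $\g$.

\begin{defi}\rm
A line $\ell\subset\PP^m$ is a {\it $k$-secant} of $\F$, $k\geq1$, if it contains distinct centers
$o_1,\ldots,o_k$ such that
\begin{enumerate}
\item $\ell$ is not tangent at $o_i$ to the manifold $C_i$ of singular points through $o_i$;
\item the hyperplanes $\Pi_i$ spanned by $\ell$ and $T_{o_i}C_i$ have linearly independent equations.
\end{enumerate}
\end{defi}

We will use two examples. First, a general line through a center is a $1$-secant. Second, if the
connected manifold $C$ of centers is not contained in a hyperplane, then the line through two
general points $o_1,o_2\in C$ is a $2$-secant. Indeed, $o_2\notin T_{o_1}C$ and $o_1\notin T_{o_2}C$,
where tangent spaces are regarded as linear subvarieties. The projection from $T_{o_1}C$ to $\PP^1$
is not constant on $C$, so its differential on $C$ is non-zero at $o_2$. This means that
$T_{o_2}C\not\subset\Pi_1$.

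\begin{prop}\label{graph}
Let $\ell$ be a $k$-secant. There are a connected complex manifold $G$ of dimension $m+1$,
holomorphic maps $p,q:G\to\PP^m$, a smooth hypersurface $\Delta\subset G$ on which $p=q$, and an
embedding $\gamma:\PP^1\to\Delta$ such that $p\circ\gamma$ parametrizes $\ell$, with the following
properties.
\begin{enumerate}
\item On an open subset $W_0$ of $G$ the map $(p,q)$ is $(P,t)\mapsto(P,\exp(tv)P)$. Here $v$ is a
polynomial generator of $T_\F$ in an affine open set of $\PP^m$.
\item The complement of $G^\circ:=p^{-1}(U)\cap q^{-1}(U)$ has codimension at least two. For
$g\in G^\circ$ there is an isomorphism $\varphi_g$ from the first integrals at $q(g)$ to those at
$p(g)$. Locally on $G^\circ$ it is given by $\varphi(h)=h'$, for fixed charts $h,h'$ with
$h\circ q=h'\circ p$. On $W_0$ it is composition with the flow, and on $\Delta$ it is the identity.
\item $\gamma^*T_\Delta\cong\OO(2)\oplus\OO^{k}\oplus\OO(1)^{m-1-k}$, and the normal bundle of
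$\Delta$ has degree $k+1-d$ on $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Remove a hyperplane which meets $\ell$ only at $o_1$, and let $v$ generate $T_\F$ on the remaining
$\C^m$. Let $W_0$ be a thin neighborhood of $(\ell\setminus\{o_1,\ldots,o_k\})\times\{0\}$ in
$\C^m\times\C$. Define $p,q$ and $\varphi$ on $W_0$ by the flow, and put $\Delta=\{t=0\}$.

At $o_i$ take coordinates as in (\ref{center}). After exchanging $x$ and $y$ if necessary, $x|_\ell$
has a simple zero. Let $W_i$ have coordinates $(x_1,x_2,\sigma,z)$ and put
\begin{equation}\label{chart}
p=(x_1,\sigma x_2,z),\qquad q=(x_2,\sigma x_1,z),\qquad \Delta=\{x_1=x_2\}.
\end{equation}
A disc in $\ell$ around $o_i$ lifts to $\Delta$ by $x_1=x_2=x$, $\sigma=y/x$. The map $(xy,z)$ is a
chart at every regular point near $o_i$, and it takes the same value at $p$ and at $q$. We let
$\varphi$ be the identity in this chart. The point $p$ is singular only if $x_1=\sigma x_2=0$, which
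is a condition of codimension two, and the same holds for $q$. On $W_0$ both maps are submersions.

Along the punctured disc, $(p,q)$ identifies both $W_0$ and $W_i$ with the same germ of manifold,
namely the set of pairs of nearby points with equal values of $(xy,z)$. This identification respects
$\Delta$ and $\varphi$. There are no triple overlaps. Shrinking the $W_i$ to thin tubes around the
lifted pieces of $\ell$ and gluing, we obtain $G$ and $\gamma$ satisfying 1 and 2.

The map $p|_\Delta$ is a local isomorphism along $\gamma$ except over the $o_i$, where it is
$(x,\sigma,z)\mapsto(x,\sigma x,z)$. Its Jacobian has a simple zero there along $\gamma$, and the
image of its differential is $T_{o_i}\Pi_i$. So $\gamma^*T_\Delta$ is the sheaf of sections of
$T_{\PP^m}|_\ell$ which are tangent to $\Pi_i$ at $o_i$ for all $i$. Choose homogeneous coordinates
with $\ell=\{u_1=\cdots=u_{m-1}=0\}$ and $\Pi_i=\{u_i=0\}$. Then
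$T_{\PP^m}|_\ell=\OO(2)\oplus\OO(1)^{m-1}$, and the condition at $o_i$ replaces the $i$-th summand
$\OO(1)$ by $\OO$.

Finally, $dq-dp$ vanishes on $T_\Delta$. It sends $\partial_t$ to $v$, and it sends $\partial_{x_2}$ to
$\partial_x-\sigma\partial_y=x^{-1}(x\partial_x-y\partial_y)$. Hence the normal bundle of $\Delta$
along $\gamma$ is $T_\F|_\ell(o_1+\cdots+o_k)$.
\end{proof}

\begin{prop}\label{family}
Suppose that $k\geq d-1$. There are a ball $\Xi$, a point $s_0\in\C$ and a holomorphic map
$\Gamma:\Xi\times\PP^1\to G^\circ$ such that $\Gamma(\cdot,s_0)$ is a submersion and, for all
$\xi\in\Xi$, the maps
$$
\alpha:=p\circ\Gamma(\xi,\cdot),\qquad \beta:=q\circ\Gamma(\xi,\cdot)
$$
parametrize lines in $U$. If $k\geq d$, we can also arrange that $\Gamma(\Xi,s_1)\subset\Delta$ for
some $s_1\in\C$.
\end{prop}

\begin{proof}
The bundle $\gamma^*T_G$ is an iterated extension of line bundles of non-negative degree. So it is
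globally generated and has no $H^1$. By Kodaira's theorem \cite{Ko}, applied to the graph of
$\gamma$, the maps $\PP^1\to G$ near $\gamma$ form a manifold $M$ with tangent space
$H^0(\gamma^*T_G)$ at $\gamma$. After shrinking $M$, evaluation at each $s\in\PP^1$ is a submersion.
The preimage of $G\setminus G^\circ$ in $M\times\PP^1$ then has codimension at least two, so its
projection to $M$ is a proper analytic subset. Take for $\Xi$ a ball in the complement. The maps
$\alpha$ and $\beta$ have degree one by continuity.

If $k\geq d$, choose $s_1\neq s_0$ with $\gamma(s_1)\in G^\circ$. Replace $M$ by the submanifold of
maps which send $s_1$ into $\Delta$. Its tangent space at $\gamma$ is the space of sections of an
extension of $\OO(k-d)$ by $\gamma^*T_\Delta$. This bundle is globally generated and agrees with
$\gamma^*T_G$ away from $s_1$. Near $s_1$ the curves stay in $G^\circ$, and elsewhere the previous
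argument applies.
\end{proof}

Let $L$ be the field of germs of meromorphic functions at a point of $\Xi$. We regard $\alpha$ and
$\beta$ as lines in $U$ defined over $L$, and we put
$$
A:=\alpha(s_0),\qquad B:=\beta(s_0).
$$
These are points of $U$ with coordinates in $L$. Let $K=\C(\PP^m)$, let $K_0\subset K$ be the field
of rational first integrals of $\F$, and let $f=(f_1,\ldots,f_\rho)$ be a transcendence basis of
$K_0$ over $\C$. The next statement is a standard fact on the closure of a general leaf, compare
\cite{Bn}.

\begin{prop}\label{closure}
Both $A$ and $B$ are generic points of $\PP^m$, every element of $K_0$ takes the same value at $A$
and $B$, and $\C(A,B)$ has transcendence degree $2m-\rho$.
\end{prop}

\begin{proof}
Since $G$ is connected and $\Gamma(\cdot,s_0)$ is a submersion, the algebraic relations between $A$
and $B$ are those between $P$ and $\exp(tv)P$. This gives the first two assertions.

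Let $I\subset K[Y_1,\ldots,Y_m]$ be the ideal of polynomials which vanish at $Y=\exp(tv)P$. The
derivation $v-\partial_t$ kills $\exp(tv)P$, so $I$ is stable under $v$ acting on the coefficients.
In each bounded degree take the reduced echelon basis of $I$. Applying $v$ to a basis element gives
an element of $I$ whose pivot coefficients all vanish, hence zero. So $I$ is generated by
polynomials with coefficients in $K_0$. Therefore the transcendence degree of $\C(A,B)$ over $\C(A)$
equals that of $K_0(B)=\C(B)$ over $K_0$, which is $m-\rho$.
\end{proof}

We need jets of first integrals. Let $\Pp$ be the projective system of bundles of principal parts on
$U$. In affine coordinates its sections are series $F=\sum c_\mu(P)(Q-P)^\mu$, that is, formal
functions of a point $Q$ near $P$. Let $J\subset\Pp$ be the algebra of those $F$ which are first
integrals as functions of $Q$. Where the first component of $v$ is non-zero, restriction to $Q_1=P_1$
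identifies $J$ with $\OO[[Q_2-P_2,\ldots,Q_m-P_m]]$. So $J$ is also a projective system of algebraic
vector bundles. In a chart, $J=\OO[[h(Q)-h(P)]]$. We define $\Pp(N)$ in the same way, using formal
sections of $N$. The continuous $\OO$-linear derivations of $J$ are exactly the sections of $\Pp(N)$
which are basic in $Q$.

A section of $\beta^*\Pp$ is a series $\sum c_\mu(Q-\beta(s))^\mu$ with $c_\mu\in L(s)$. A
$\C$-derivation $\delta$ of $L(s)$ acts on it by differentiating $c_\mu$ and $\beta(s)$, with $Q$ held
fixed. We call this operator $\nabla_\delta$. It is the pull-back of the canonical flat connection on
$\Pp$, so it does not depend on the coordinates and
$[\nabla_\delta,\nabla_{\delta'}]=\nabla_{[\delta,\delta']}$. Since $\F$ and $\g$ are defined over $\C$, the
operator $\nabla_\delta$ preserves $\beta^*J$ and commutes with the elements of $\g$. It also acts on
$\beta^*\Pp(N)$, and on derivations of $\beta^*J$ this action is the commutator. We use $\nabla_s$,
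which corresponds to $\partial/\partial s$, and $\nabla_\delta$ for derivations $\delta$ of $L$ extended
by $\delta s=0$. These $\delta$ are abstract derivations: they need not come from vector fields on $\Xi$.

\begin{prop}\label{extend}
A continuous $\OO$-linear derivation $w$ of $\beta^*J$, defined on the whole line and commuting with
$\nabla_s$, is induced by a unique element of $\g\otimes L$.
\end{prop}

\begin{proof}
Take affine coordinates $(s,u)$ over $L$ in which the line is $u=0$, and a local frame of $N$. Write
$w=\sum c_{j\mu}(s)(s_Q-s)^ju_Q^\mu$. The equation $\nabla_sw=0$ says that
$c_{j\mu}=c_{0\mu}^{(j)}/j!$. So $w$ is the Taylor expansion of $\sum c_{0\mu}(s)u^\mu$. Thus $w$ comes
from a section of $N$ on the formal completion $\widehat\PP$ of $\PP^m_L$ along the line.

Such a section extends uniquely to $U$. This is the Lefschetz property (compare \cite{Ha}), and we
recall the proof. Let $\cal I$ be the ideal of the line. The sheaf ${\cal I}^j(a)/{\cal I}^{j+1}(a)$ is
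a sum of copies of $\OO_{\PP^1}(a-j)$, one for each monomial of degree $j$ in $u$. Summing over $j$, we
see that $\dim H^0(\widehat\PP,\OO(a))$ is at most the dimension of the space of forms of degree $a$.
So the injection $H^0(\PP^m_L,\OO(a))\to H^0(\widehat\PP,\OO(a))$ is bijective. The reflexive extension
of $N$ is the kernel of a map between finite sums of line bundles. Since completion is exact and
$H^0$ is left exact, the same bijection holds for it.

We obtain an element of $H^0(U,N)\otimes L$. To be basic is a linear differential equation defined
over $\C$. It holds on $\widehat\PP$, hence everywhere.
\end{proof}

We end this section with the local meaning of the residue. Let $X$ satisfy (\ref{type}), and
normalize $\lambda=1$. Let $S$ be the semisimple part of $X$ at $o$. It is a formal vector field
commuting with $X$. In formal Poincar\'e--Dulac coordinates $S=x\partial_x-y\partial_y$, and $X-S$
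vanishes to second order. If $S\wedge X=0$, then the normal form is a multiple of $S$. Bruno's theorem
\cite{Br} says that a vector field whose normal form is a multiple of its linear part has a convergent
normalization, provided that the non-zero divisors are not too small. Here they are integers. Hence
\begin{equation}\label{wedge}
o\ \hbox{ is a center if and only if }\ S\wedge X=0 .
\end{equation}
For $H$ as in (\ref{elem}) we put $\eta_H:=dR+\sum a_j\,dD_j/D_j$. Invariance statements of the
following kind are known in normal form theory, see \cite{Wa,Zu2}.

\begin{prop}\label{residue}
The field $S$ kills every rational first integral of $X$, and $\eta_H(S)=\res_oH$ for every elementary
first integral $H$.
\end{prop}

\begin{proof}
We say that a series $E$ has weight $\nu$ if $S(E)=\nu E$.

(a) {\it If $D\neq0$ and $\Lambda$ are formal series with $X(D)=\Lambda D$, then $D=eE$, where $e(o)=1$
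and $E$ has weight $\Lambda(o)$.} On each space of finite jets $S$ is a polynomial in $X$, so $S$
preserves the ideal $(D)$. Hence the weight components of $D$ lie in $(D)$. Their sum is $D$, so one of
them generates $(D)$. Its weight is $\Lambda(o)$, as the lowest order terms of $X(D)=\Lambda D$ show.
Note that $X(E)/E$ is a series of weight zero.

(b) {\it If $g$ is a quotient of formal series and $S(Xg)=0$, then $Sg=0$.} Suppose first that $Xg=0$
and $g\neq0$. The numerator and denominator of $g$, taken coprime, satisfy (a) with the same $\Lambda$.
So $g=eE/E'$, where $E$ and $E'$ have the same weight, and $X(\log e)$ has weight zero. Since $X$ is
injective on series of any given non-zero weight, $\log e$ has weight zero. Thus $Sg=0$.

In general $g':=Sg$ satisfies $Xg'=0$, so $Sg'=0$ and $\exp(\tau S)g=g+\tau g'$. After clearing
denominators, this is an identity between formal series whose coefficients are entire functions of
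$\tau$. For $\tau=2\pi i$ the operator $\exp(\tau S)$ is the identity, and so $g'=0$.

The first assertion follows from (b). For the second, write $D_j=e_jE_j$ as in (a), and put
$g=R+\sum a_j\log e_j$. Then $Xg=-\sum a_jX(E_j)/E_j$ is killed by $S$. By (b) we have $Sg=0$, and
therefore $\eta_H(S)=Sg+\sum a_jS(E_j)/E_j=\res_oH$.
\end{proof}

\section{Main theorem}\label{main}

\begin{theo}\label{general}
Let $\F$ be a foliation by curves of degree $d$ in $\PP^m$ which has a $k$-secant, and let $X$ be a
polynomial vector field defining $\F$ in $\C^m$. If $k\geq d-1$, then $X$ has $m-1$ functionally
independent elementary first integrals. If $k\geq d$, then $X$ has $m-1$ functionally independent
rational first integrals.
\end{theo}

We keep the notation of \S\ref{lines}, assume that $k\geq d-1$, and fix a basis $g_1,\ldots,g_r$ of $\z$.

\begin{lemm}\label{key}
There are closed K\"ahler differentials $\vartheta_1,\ldots,\vartheta_r\in\Omega^1_{L/\C}$ such that,
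for every $\C$-derivation $\delta$ of $L$ with $\delta A=0$,
\begin{equation}\label{deltaB}
\delta B\equiv\sum_j\vartheta_j(\delta)\,g_j(B)\pmod{T_\F}.
\end{equation}
If $k\geq d$ and $\Gamma(\Xi,s_1)\subset\Delta$, then all the $\vartheta_j$ are zero.
\end{lemm}

\begin{proof}
Along $\Gamma$, Proposition \ref{graph} gives an isomorphism of filtered algebras
$$
\varphi:\beta^*J\to\alpha^*J .
$$
In each finite order it is an isomorphism of holomorphic bundles on $\Xi\times\PP^1$. Its matrix
entries in algebraic frames are meromorphic on $\Xi\times\PP^1$, hence rational in $s$, and they have
poles only where the frames degenerate. So $\varphi$ is an algebraic isomorphism over $\PP^1_L$.

Locally $\varphi$ sends $F(\xi,s;h(Q))$ to $F(\xi,s;h'(Q))$, with $h$ and $h'$ independent of $(\xi,s)$.
Therefore it commutes with $\nabla_s$. It also commutes with every $g\in\g$. Indeed, the condition that
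$g$ has the same expression in the charts $h$ and $h'$ is open and closed on the connected manifold
$G^\circ$. It holds on $W_0$, because basic sections are invariant under the flow.

For a derivation $\delta$ of $L$ put
$$
w_\delta:=\varphi^{-1}\nabla_\delta\,\varphi-\nabla_\delta .
$$
Both terms satisfy the Leibniz rule with respect to $\delta$, so $w_\delta$ is a continuous $\OO$-linear
derivation of $\beta^*J$. It commutes with $\nabla_s$, and so $w_\delta\in\g\otimes L$ by Proposition
\ref{extend}. It commutes with every element of $\g$, and so $w_\delta\in\z\otimes L$. Write
$$
w_\delta=\sum_j\vartheta_j(\delta)\,g_j .
$$
An element of the finite dimensional space $\z\otimes L$ is determined by a jet of fixed order at $B$.
The coefficients of this jet of $w_\delta$ are fixed $L$-linear combinations of the values of $\delta$ on
finitely many elements of $L$. Hence the $\vartheta_j$ are K\"ahler differentials.

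The two maps $\delta\mapsto\nabla_\delta$ and $\delta\mapsto\nabla_\delta+w_\delta$ preserve brackets.
Therefore
$$
[\nabla_\delta,w_{\delta'}]-[\nabla_{\delta'},w_\delta]-w_{[\delta,\delta']}=-[w_\delta,w_{\delta'}]=0 .
$$
The left hand side is $\sum d\vartheta_j(\delta,\delta')g_j$. Thus the $\vartheta_j$ are closed.

If $F\in\beta^*J$ has constant term $c_0$, then $\nabla_\delta F$ has constant term
$\delta c_0-dF(\delta\beta)$, where $dF$ is the differential in $Q$ at $Q=\beta$. Since $\varphi$ preserves
constant terms, the constant term of $w_\delta F$ is
$$
dF(\delta\beta)-d(\varphi F)(\delta\alpha).
$$
Put $s=s_0$ and suppose that $\delta A=0$. The differentials $dF$ span the conormal space of $\F$ at $B$,
and we get (\ref{deltaB}).

Finally, suppose that $\Gamma(\Xi,s_1)\subset\Delta$. Then $\alpha(s_1)=\beta(s_1)$, and $\varphi$ is the
identity on the fiber over $s_1$. Since $\delta s_1=0$, the operator $\nabla_\delta$ commutes with
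restriction to this fiber. So the Taylor series of $w_\delta$ at $\beta(s_1)$ is zero, and $w_\delta=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{general}:}
We first replace the $\vartheta_j$ by rational forms on $\PP^m$. Choose a finitely generated subfield of
$L$ which contains the coordinates of $A$ and $B$ and over which the $\vartheta_j$ are defined. Let $Z$ be
a smooth variety with this function field. After shrinking $Z$, the $\vartheta_j$ are closed regular
$1$-forms on $Z$, and $A,B$ are morphisms from $Z$ to an affine open subset of $U$ on which $f$ is a
submersion. By Proposition \ref{closure} we may also assume that $(A,B)$ is a submersion from $Z$ to the
smooth variety $\{f(A)=f(B)\}$ of dimension $2m-\rho$. Every derivation of $\C(Z)$ extends to $L$. So
(\ref{deltaB}) holds for the tangent vectors $\delta$ of $Z$ which are killed by $dA$.

Fix $\zeta\in Z$. Let $T$ be an affine subspace of dimension $\rho$ through $A(\zeta)$, such that $f|_T$ is
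\'etale at this point. Then $A^{-1}(T)$ is smooth at $\zeta$, and the restriction of $B$ to it is a
submersion at $\zeta$. Hence there is an irreducible subvariety $\Sigma\subset A^{-1}(T)$ through $\zeta$,
of dimension $m$, such that $B|_\Sigma$ is \'etale at $\zeta$. Through $B$ the field $\C(\Sigma)$ is a finite
extension of $K$. Put
$$
\theta_j:=\frac{1}{[\C(\Sigma):K]}\,{\rm Tr}_{\C(\Sigma)/K}\,(\vartheta_j|_\Sigma).
$$
These are closed rational $1$-forms on $\PP^m$. Let $u$ be a rational vector field on $\PP^m$ with
$df(u)=0$, and let $\delta$ be its lift to $\Sigma$. The vector $dA(\delta)$ is tangent to $T$ and is killed
by $df$, because $f(A)=f(B)$. So $dA(\delta)=0$ and (\ref{deltaB}) applies. Taking traces, we obtain
\begin{equation}\label{span}
u\equiv\sum_j\theta_j(u)\,g_j\pmod{T_\F}\qquad\hbox{whenever } df(u)=0 .
\end{equation}
If $k\geq d$, then all the $\theta_j$ are zero. In this case $\ker df=T_\F$ at the generic point and
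$\rho=m-1$, which proves the second assertion.

In general, number the $g_j$ so that $g_1,\ldots,g_e$ is a maximal $K$-linearly independent subset, and
write $g_j=\sum_{i\leq e}a_{ij}g_i$. All these sections are basic, so differentiation along $\F$ shows that
$a_{ij}\in K_0$. Put $\omega_i=\sum_ja_{ij}\theta_j$. Then (\ref{span}) becomes
$$
u\equiv\sum_{i\leq e}\omega_i(u)\,g_i\pmod{T_\F}\qquad\hbox{whenever } df(u)=0 .
$$
It follows that $\omega_i(X)=0$, and that the common kernel of $df,\omega_1,\ldots,\omega_e$ is generically
$T_\F$.

A closed rational $1$-form on $\C^m$ is the differential of a rational function plus a $\C$-linear
combination of logarithms of polynomials. Write $\theta_j=d\Theta_j$ in this way, and put
$$
H_i:=\sum_ja_{ij}\Theta_j .
$$
The $a_{ij}$ are algebraic over $\C(f)$, so $dH_i\equiv\omega_i$ modulo $df_1,\ldots,df_\rho$. Hence the
$H_i$ are first integrals, and among $f_1,\ldots,f_\rho,H_1,\ldots,H_e$ there are $m-1$ functionally
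independent ones.

It remains to see that each $H_i$ has the form (\ref{elem}). Write it as $R+\sum a_j\log D_j$, with
pairwise non-proportional irreducible $D_j$ and non-zero $a_j\in K_0$. Suppose that some $D_j$ does not
divide $X(D_j)$. Then a non-zero rational first integral has neither a zero nor a pole along $D_j=0$. So
$X(R)=-\sum_l a_lX(D_l)/D_l$ has a simple pole there. But $X(R)$ is regular along this hypersurface if
$R$ is, and otherwise it has a pole of order at least two. This contradiction finishes the proof.
$\Box$

\medskip\noindent{\it Proof of Theorem \ref{quad}:}
Normalize $\lambda=1$, and suppose that $o$ is a center. We have $d\leq2$, and a general line through $o$
is a $1$-secant. Theorem \ref{general} gives $m-1$ independent elementary first integrals $H_i$. By
(\ref{wedge}) the field $S$ is proportional to $X$, so $\res_oH_i=\eta_{H_i}(S)=0$ by Proposition
\ref{residue}. If $C$ is not contained in a hyperplane, then there is a $2$-secant, and Theorem
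\ref{general} gives rational first integrals.

Conversely, let $H_1,\ldots,H_{m-1}$ be independent elementary first integrals with zero residues, and
let $a_{ij}$ be the coefficients of the logarithms in $H_i$. Each $dH_i$ is a combination of the rational
forms $\eta_{H_i}$ and $da_{ij}$. So these forms span a space of dimension $m-1$ over $K$. They vanish on
$X$, and by Proposition \ref{residue} they vanish on $S$. Hence $S\wedge X=0$, and $o$ is a center by
(\ref{wedge}).
$\Box$

\medskip\noindent{\it Proof of Corollary \ref{algo}:}
Consider the affine space of fields $X=x\partial_x-y\partial_y+(\hbox{quadratic terms})$, and let $V$ be
the set of those with a center at the origin. The Taylor coefficients of $S$ are computable polynomials
over $\Q$ in the coefficients of $X$. Let $V_n$ be the algebraic set on which $S\wedge X$ vanishes to order
$n$. By (\ref{wedge}) we have $V=\bigcap V_n$, and so $V=V_n$ for large $n$.

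Let $Y_b$ be the set of $X$ which have $m-1$ elementary first integrals $H_i$ with zero residues, such that
the forms $\eta_{H_i}$ and $da_{ij}$ span a space of dimension $m-1$, and such that the number of terms and
the degrees of all polynomials involved are at most $b$. This set is constructible, and it can be computed
by quantifier elimination. The proof of Theorem \ref{quad} shows that $V$ is the increasing union of the
$Y_b$. An irreducible complex variety is not a countable union of nowhere dense constructible sets. So
$V=Y_b$ for large $b$, by Noetherian induction.

The algorithm tests the inclusion $V_n\subset Y_n$ for $n=1,2,\ldots$, and it therefore stops. When it does,
$V=V_n=Y_n$. For $X\in Y_n$ one finds $m-1$ functionally independent first integrals among the $H_i$ and the
$a_{ij}$, which gives the required bound.
$\Box$

\medskip
The statement on cubic vector fields in the introduction is the case $d\leq3$, $k=2$ of Theorem
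\ref{general}. Some hypothesis on $C$ is needed there, since the reversible cubic centers in the plane
\cite{Zo} do not in general have an elementary first integral. In our construction this is the case
$k+1-d=-1$, in which the line cannot be moved off the diagonal $\Delta$.

\end{document}
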